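\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\surplus}{\operatorname{surplus}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}

\title{A Short Analysis of Ordered Linear Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Kuszmaul (FOCS'24) determined the cost of ordered linear probing with tombstones. In a table of $n$ slots that is at most $1-1/x$ full and is rebuilt every $n/\beta$ insertions, updates take amortized expected time $\Theta(x\log^{1.5}x+\beta x)$ and queries take expected time $\Theta(x+\beta^{-1}x\log^{1.5}x)$.

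We give a short proof of this theorem, including the lower bounds. The hard step is an upper bound for the path surplus problem, which is equivalent to the classical upright matching problem. We obtain it from one application of the Sudakov--Fernique inequality, with no chaining and no counting of paths.
\end{abstract}

\section{Introduction}

Inserting a key into a linear-probing hash table that has been filled to load factor $1-1/x$ takes expected time $\Theta(x^2)$ \cite{Knuth}. Bender, Kuszmaul, and Kuszmaul \cite{BKK} discovered that a table can nevertheless operate at this load indefinitely, at an amortized cost of only $x\operatorname{polylog}x$. Braverman and Kuszmaul \cite{BK} then showed that the exact answer is $\Theta(x\log^{1.5}x)$. The purpose of this paper is to give a much simpler proof of their result.

\paragraph{Background on linear probing.}
An \defn{ordered} linear-probing table \cite{AK} stores each key at or after the slot to which it hashes, and keeps each run sorted by hash. A deleted key leaves a \defn{tombstone}, which a later insertion may reuse. Tombstones speed up insertions and slow down queries, and from time to time a \defn{rebuild} removes them. The frequency of rebuilds governs the following trade-off.

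\begin{theorem}[Main theorem of \cite{BK}]\label{thm:main}
Let $1\le\beta\le x\le n^{o(1)}$. Suppose that an $n$-slot ordered linear-probing table with tombstones is rebuilt after every $R=n/\beta$ insertions. In the worst case over workloads that keep the load factor at most $1-1/x$, the amortized expected time of an insertion/deletion is
\[\Theta\left(x\log^{1.5}x+\beta x\right),\]
and the expected time of a query is
\[\Theta\left(x+\frac{x\log^{1.5}x}{\beta}\right).\]
\end{theorem}

\paragraph{The path surplus problem and its history.}
The logarithm comes from a geometric question. Scatter about $m^2$ blue and $m^2$ red dots in a square. By how much can the blue dots outnumber the red ones beneath a monotone path? Much of \cite{BK} is devoted to showing that the expected answer is $\Theta(m\log^{0.75}m)$.

By Hall's theorem, this maximum is the number of blue dots left over when as many as possible are matched to red dots below them and to their right. Up to a reflection, that is the \defn{upright matching problem} of Karp, Luby, and Marchetti-Spaccamela \cite{KLM}. For that problem, the lower bound is due to Shor \cite{Shor}, and the upper bound to Leighton and Shor \cite{LS} and to Rhee and Talagrand \cite{RT}. Coffman and Shor \cite{CS} simplified the upper bound using Fourier expansions, and Talagrand \cite[Chapter 4]{Tal} derives bounds of this type from generic chaining on ellipsoids. Otto, Palmieri, and Wagner \cite{OPW} and Otto and Palmieri \cite{OP} have recently obtained finer results for a closely related Gaussian model.

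All of the upper-bound proofs that we know of approximate a path at a sequence of scales and count the approximations at each scale. Getting the exponent $0.75$ requires this count to adapt to the path. In \cite{BK} that is the job of two potential functions, and in \cite{Tal} it is the job of the ellipsoid theorem.

\paragraph{This paper: one Gaussian comparison.}
We avoid the count altogether. Expand the steps of a path $P$ in the Haar basis, with one coefficient $a_I(P)$ for each dyadic interval $I$. By the triangle inequality, the area between two paths is at most $\sum_I|I|^2\,|a_I(P)-a_I(Q)|$. This expression is exactly the variance of $Y_P-Y_Q$, where
\[Y_P=\sum_I|I|\,B_I(a_I(P))\]
and the $B_I$ are independent Brownian motions. The Sudakov--Fernique inequality therefore lets us replace the surplus by $Y_P$, which we can maximize \emph{one coefficient at a time}. The whole argument is Lemma \ref{lem:gaussian}. To our knowledge, this comparison is new.

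The connection to hash tables also becomes shorter. We bound each surplus relative to its own mean, and we treat the keys, rather than the dots, as the independent objects. This covers arbitrary workloads directly, including those that reinsert keys, so we need neither the Poissonization and smoothing of \cite{BK} nor a reduction to alternating workloads. We then deduce the upper bound for insertions from the one for queries. No lemma of \cite{BK} or \cite{BKK} is assumed.

\paragraph{Ideas taken from earlier work.}
Our lower bound on path surplus is a streamlined version of the construction in \cite{BK}, whose idea goes back to \cite{Shor}. A sum-of-squares budget shared among the scales is common to the earlier upper bounds, and its Haar form appears in \cite{OPW}. Lemma \ref{lem:formula} is a variant of the crossing-number formula of \cite{BKK}. We prove it by extending the classical overflow recurrence for tables without tombstones (see \cite{Knuth}, or the recent exposition by Zwick \cite{Zwick}). The separate average-case theorem of \cite{BK} on unordered tables is not treated here.

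\paragraph{Paper outline.}
Section \ref{sec:prelims} gives definitions and textbook facts. Section \ref{sec:surplus} proves both bounds on path surplus. Section \ref{sec:overflow} expresses the state of the table in terms of paths, and Section \ref{sec:analysis} proves Theorem \ref{thm:main}.

\section{Preliminaries and Background}\label{sec:prelims}

The hashes $h(u)\in[n]$ are independent and uniform. A workload starts from an empty table and is fixed independently of $h$. It is \defn{legal} if at most $(1-1/x)n$ keys are ever present at once. The cost of an operation is the number of slots that it probes, and a rebuild costs $O(n)$. We assume that $x$ is at least a large constant, since otherwise both bounds are $\Theta(1)$ and follow from the case of a larger $x$. Logarithms are natural unless marked, and $y^+=\max(y,0)$.

\paragraph{Ordered linear probing.}
To handle wraparound, we unroll the table into a periodic array indexed by $\mathbb Z$. A key $u$ has one copy for each hash in $h(u)+n\mathbb Z$, and every operation acts on all periods at once. The \defn{label} of a slot is the hash of the key or tombstone in it, or the index of the slot if it is free. A \defn{vacancy} is a tombstone or a free slot. The \defn{displacement} of a key or tombstone is its slot index minus its label. The operations on a key with hash $a$ are as follows.
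\begin{itemize}
\item An insertion finds the first slot $j$ with label at least $a$, and then the first vacancy $j'\ge j$. It moves the keys in slots $j,\dots,j'-1$ one step to the right and writes the new key in slot $j$. Its cost is $j'-a+1$.
\item A query scans from slot $a$ until it meets the key, a free slot, or a label greater than $a$.
\item A deletion queries the key and turns it into a tombstone.
\end{itemize}
A rebuild lays out the present keys as if they had been inserted into an empty table. The period between rebuilds is a \defn{window}. An insertion lowers the label of one vacancy to $a$ and re-sorts the labels. Hence the labels are always in nondecreasing order, and the label of slot $i$ is always at most $i$.

\paragraph{The path surplus problem.}
We work with the form of the problem that the table produces. A \defn{history} is a sequence $S_0,\dots,S_T$ of sets of keys in which consecutive sets differ in at most one key. If step $t$ adds or removes $u$, we draw a blue or red dot, respectively, at $(h(u),t)$.

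Fix $k\le n$ and consider the grid $[k]\times[T]$. It contains at most $\mu=kT/n$ dots in expectation. A \defn{path} $P$ is a sequence of integers $0\le\tau_1\le\dots\le\tau_k\le T$, and a grid point $(i,t)$ is \defn{beneath} $P$ if $t\le\tau_i$. The \defn{surplus} of $P$ counts the dots beneath it, blue as $+1$ and red as $-1$. The dots of each key telescope, so
\begin{equation}\label{eq:phi}
\surplus(P)=\sum_u\phi_u(P),\qquad
\phi_u(P)=\begin{cases}\mathbf 1[u\in S_{\tau_{h(u)}}]-\mathbf 1[u\in S_0]&\text{if }h(u)\le k,\\0&\text{otherwise.}\end{cases}
\end{equation}

\paragraph{Four standard facts.}
The first fact is needed only for the lower bounds.

\begin{fact}[Knuth {\cite[Section 6.4]{Knuth}}]\label{fact:knuth}
In a table with $(1-1/y)n$ keys and no tombstones, where $2\le y\le n^{1/3}$, the expected total displacement is $\Theta(ny)$, and inserting a new key has expected cost $\Theta(y^2)$. Neither quantity depends on the order within runs.
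\end{fact}

In the other three facts, $P$, $Q$, and $u$ range over arbitrary finite sets.

\begin{fact}[Symmetrization; see \cite{LT}]\label{fact:sym}
Let the $\phi_u$ be independent bounded random functions, and let the $\gamma_u$ be standard Gaussians, independent of each other and of the $\phi_u$. Then\footnote{By Jensen's inequality, we may replace $\E\phi_u$ by an independent copy $\phi'_u$. Multiplying $\phi_u-\phi'_u$ by $\operatorname{sign}(\gamma_u)$ preserves its distribution. Splitting the maximum in two loses a factor $2$. By Jensen's inequality again, replacing $\operatorname{sign}(\gamma_u)$ by $\gamma_u$ loses a factor $1/\E|\gamma_u|=\sqrt{\pi/2}$.}
\[\E\max_P\sum_u\big(\phi_u(P)-\E\phi_u(P)\big)\le\sqrt{2\pi}\;\E\max_P\sum_u\gamma_u\phi_u(P).\]
\end{fact}

\begin{fact}[Sudakov--Fernique; see \cite{Cha} for a short proof]\label{fact:sf}
If $(G_P)$ and $(Y_P)$ are centered Gaussian vectors with $\E(G_P-G_Q)^2\le\E(Y_P-Y_Q)^2$ for all $P,Q$, then $\E\max_PG_P\le\E\max_PY_P$.
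\end{fact}

\begin{fact}[Chernoff bound for a maximum of counts {\cite[Theorem 6.12]{BLM}}]\label{fact:conc}
Let $Z=\max_P\big(b_P+\sum_u\psi_u(P)\big)$, where the $b_P\ge0$ are constants and the $\psi_u$ are independent random $\{0,1\}$-valued functions. Then $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2\E Z}$ for $0\le\lambda\le1$.\footnote{The cited theorem gives the exponent $(e^\lambda-\lambda-1)\E Z$ whenever $Z\ge0$ is \emph{self-bounding}, meaning that omitting any one $u$ decreases $Z$ by an amount in $[0,1]$ and that these amounts sum to at most $Z$. This holds here because only the $u$ counted by a fixed maximizing $P$ can cause a decrease.}
\end{fact}

\section{The Path Surplus Problem}\label{sec:surplus}

Throughout this section, $\mu=kT/n$ is at least a large constant.

\subsection{Lower Bound on Path Surplus}\label{sec:lower}

In the \defn{coin-flip history}, $S_0$ contains distinct keys $u_1,\dots,u_T$, and step $t$ uses a fair coin to choose between inserting a new key and deleting $u_t$. The positions of the dots are then independent, and the colors are fair coins independent of the positions. Assume that $T\le n$, so that $\mu\le\min(k,T)$.

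Rescale the grid so that $(i,t)$ lies at $(i/k,t/T)$. A nondecreasing $f:[0,1]\to[0,1]$ defines the path $\tau_i=\lfloor Tf(i/k)\rfloor$. We construct such a function in $L$ rounds, starting from $f_0(y)=y$, with parameters
\[L=\left\lfloor\tfrac15\log_2\mu\right\rfloor,\qquad\eps=1\big/\big\lceil\sqrt{2L}\big\rceil.\]
In round $j=0,\dots,L-1$, cut $[0,1]$ into $4^j$ equal intervals. On each of them, $f_j$ will be linear, with a slope in $[0,2]$ that is a multiple of $\eps$. Call such an interval $I$ \defn{active} if the slope is neither $0$ nor $2$. For each active $I$, let $X_I$ be the number of blue dots minus the number of red dots in the \defn{test region}
\[\Gamma_I=\big\{(y,z): y\text{ is in the middle third of }I,\ |z-f_j(y)|\le\eps|I|/6\big\}.\]
Let $\sigma_I\in\{\pm1\}$ be the sign of $X_I$, chosen by a fair coin if $X_I=0$. For $y\in I$, set
\[f_{j+1}(y)=f_j(y)+\sigma_I\,\eps\operatorname{dist}(y,\partial I).\]
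On inactive intervals, set $f_{j+1}=f_j$. Either sign gives a nondecreasing curve from $(0,0)$ to $(1,1)$. The region $\Gamma_I$ lies strictly between the two choices, and so it is inside the unit square.

\begin{lemma}\label{lem:regions}
The test regions are disjoint. The region $\Gamma_I$ lies strictly below the graph of $f_L$ if $\sigma_I=1$, and strictly above it otherwise.
\end{lemma}
\begin{proof}
Let $I$ belong to round $j$. Over the middle third of $I$, that round moves the curve by at least $\eps4^{-j}/3$. So $\Gamma_I$ is on the stated side of $f_{j+1}$, at vertical distance at least $\eps4^{-j}/6$. Any round $i$ keeps its new curve and its test regions within $\eps4^{-i}/2$ of $f_i$. All later curves and regions are therefore within $\sum_{j<i<L}\eps4^{-i}/2<\eps4^{-j}/6$ of $f_{j+1}$. Regions of the same round lie over disjoint intervals.
\end{proof}

Reveal the positions of all dots, and then reveal colors one test region at a time. By Lemma \ref{lem:regions}, each region contains only unrevealed colors. Thus each $\sigma_I$ is a fair coin given the positions and everything revealed before it. In particular, \emph{the sequence of signs is independent of the positions}.

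\begin{lemma}\label{lem:gain}
Each interval $I$ is active with probability at least $1/2$, and
\[\E[X_I^+\mid I\text{ is active}]\ge|I|\sqrt{\eps\mu}/24.\]
\end{lemma}
\begin{proof}
Let $I$ belong to round $j$. The slopes of $f_0,\dots,f_j$ on $I$ form a martingale that starts at $1$ and has steps of size at most $\eps$. Its variance is at most $L\eps^2\le1/2$, so Chebyshev's inequality gives the first claim.

Now condition on signs of the earlier rounds that make $I$ active. This fixes $\Gamma_I$ and does not bias the positions. So $X_I$ is distributed as a sum of independent symmetric $\{0,\pm1\}$-valued variables, one for each row. Its variance $\nu$ is $1/n$ times the number of grid points in $\Gamma_I$. Since $k,T\ge\mu$ and $\eps\mu|I|^2\ge\eps\mu^{1/5}\ge36$, we have
\[\nu\ge\frac1n\left\lfloor\frac{k|I|}3\right\rfloor\left\lfloor\frac{T\eps|I|}3\right\rfloor\ge\frac{\eps\mu|I|^2}{36}\ge1.\]
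Hence $\E X_I^4\le\nu+3\nu^2\le4\nu^2$, and H\"older's inequality gives $\E|X_I|\ge\nu^{3/2}/(\E X_I^4)^{1/2}\ge\sqrt\nu/2$. By symmetry, $\E X_I^+\ge\sqrt\nu/4$.
\end{proof}

\begin{theorem}\label{thm:lower}
For the coin-flip history with $k,T\le n$,
\[\E\max_P\surplus(P)=\Omega\big(\sqrt\mu\log^{0.75}\mu\big).\]
\end{theorem}
\begin{proof}
Take the path defined by $f_L$. By Lemma \ref{lem:regions}, each test region contributes $X_I^+$ to its surplus. The colors of the other dots were never revealed, so they contribute $0$ in expectation. By Lemma \ref{lem:gain}, each round contributes at least $\sqrt{\eps\mu}/48$ in expectation. The total is at least $L\sqrt{\eps\mu}/48=\Omega(\sqrt\mu\,L^{0.75})$.
\end{proof}

\subsection{Upper Bound on Path Surplus}\label{sec:upper}

We start with the Gaussian version of the problem. A \defn{lattice path} goes from $(0,0)$ to $(N,N)$ by unit steps up and to the right. Write $\area(P,Q)$ for the number of unit cells between two lattice paths.

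\begin{lemma}\label{lem:gaussian}
Let $N$ be a power of two, and let $L=\log_2(2N)$. If $(G_P)$ is a centered Gaussian vector indexed by lattice paths, with $\E(G_P-G_Q)^2\le\area(P,Q)$ for all $P,Q$, then
\[\E\max_PG_P\le4NL^{0.75}.\]
\end{lemma}
\begin{proof}
Encode $P$ by its steps $v_P\in\{\pm1\}^{2N}$, which sum to zero. Let $I$ range over the dyadic subintervals of $[2N]$ of lengths $2,4,\dots,2N$, so that $\sum_I|I|=2NL$. The Haar vector $\chi_I$ is $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. These vectors form an orthogonal basis of the vectors with sum zero. So we can write $v_P=\sum_Ia_I(P)\chi_I$, where $\sum_I|I|\,a_I(P)^2=\|v_P\|_2^2=2N$. By Cauchy--Schwarz,
\begin{equation}\label{eq:budget}
\sum_I|I|\,|a_I(P)|\le2N\sqrt L.
\end{equation}
Counting cells along antidiagonals shows that $\area(P,Q)$ is half the sum of the absolute values of the prefix sums of $v_P-v_Q$. The prefix sums of $\chi_I$ vanish outside $I$ and lie in $[0,|I|]$. By the triangle inequality,
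\begin{equation}\label{eq:area}
\area(P,Q)\le\sum_I|I|^2\,|a_I(P)-a_I(Q)|.
\end{equation}

Let the $B_I$ be independent two-sided standard Brownian motions, and put
\[Y_P=\sum_I|I|\,B_I(a_I(P)).\]
The right side of \eqref{eq:area} equals $\E(Y_P-Y_Q)^2$, so Fact \ref{fact:sf} gives $\E\max_PG_P\le\E\max_PY_P$. By \eqref{eq:budget}, for every $\theta>0$,
\[\max_PY_P\le2N\theta\sqrt L+\sum_I|I|\sup_{a\in\mathbb R}\big(B_I(a)-\theta|a|\big).\]
The maximum of a one-sided Brownian motion with drift $-\theta$ is exponential with mean $1/(2\theta)$, so each supremum has mean at most $1/\theta$. Thus $\E\max_PY_P\le2N(\theta\sqrt L+L/\theta)$. Take $\theta=L^{0.25}$.
\end{proof}

To apply the lemma, we group the dots into cells that hold $O(\log\mu)$ keys each.

\begin{theorem}\label{thm:upper}
For every fixed history with $k\le n$ and $T\le2n$,
\[\E\max_P\big(\surplus(P)-\E\surplus(P)\big)=O\big(\sqrt\mu\log^{0.75}\mu\big).\]
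\end{theorem}
\begin{proof}
Let $N$ be the power of two with $N\le\sqrt{\mu/\log\mu}<2N$. Then $N\le\mu/2\le\min(k,T)$, so we can cut the grid into $N\times N$ cells, each with at most $2k/N$ columns and $2T/N$ rows. The number of keys with a dot in a given cell is binomial with mean at most $4\mu/N^2\le16\log\mu$. The largest such number, $M$, therefore satisfies
\[\E M\le\log\E e^M\le\log\big(N^2e^{16(e-1)\log\mu}\big)=O(\log\mu).\]
By \eqref{eq:phi}, each difference $\phi_u(P)-\phi_u(Q)$ lies in $\{0,\pm1\}$. It is zero unless $u$ has a dot beneath exactly one of the two paths. If $d(P,Q)$ is the number of cells containing a grid point beneath exactly one of them, it follows that
\begin{equation}\label{eq:cells}
\sum_u|\phi_u(P)-\phi_u(Q)|=\sum_u(\phi_u(P)-\phi_u(Q))^2\le M\,d(P,Q).
\end{equation}

Call a path \defn{coarse} if it splits no cell. Coarse paths correspond to lattice paths, and for them $d=\area$. An arbitrary path splits at most one cell on each antidiagonal of cells. Keeping only the cells wholly beneath it gives a coarse path. By \eqref{eq:cells}, this rounding changes the surplus by at most $2NM$ and the expected surplus by at most $2N\,\E M$. By Fact \ref{fact:sym}, the quantity in the theorem is therefore at most
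\[4N\,\E M+\sqrt{2\pi}\;\E\max_{P\text{ coarse}}G_P,\qquad\text{where }G_P=\sum_u\gamma_u\phi_u(P).\]
Given the hashes, $(G_P)$ is a centered Gaussian vector, and \eqref{eq:cells} bounds the variance of $G_P-G_Q$ by $M\area(P,Q)$. Lemma \ref{lem:gaussian} now bounds the display by
\[O\big(N\,\E M+N\log^{0.75}(2N)\,\E\sqrt M\big)=O\big(\sqrt{\mu\log\mu}+\sqrt\mu\log^{0.75}\mu\big).\qedhere\]
\end{proof}

\begin{remark}
The Poisson form of the problem in \cite{BK}, with $m^2$ dots of each color in expectation, is a limiting case that we will not need. Take the coin-flip history with $T=k$ and $n=\lfloor k^2/(2m^2)\rfloor$, and let $k\to\infty$. The number, colors, and relative order of the dots converge in distribution to those of the Poisson model. They determine the maximum surplus, which is at most the number of dots. Given the coins, the largest mean surplus of a path is $k/n$ times the maximum of a $k$-step random walk, and this tends to $0$ in expectation. So Theorems \ref{thm:lower} and \ref{thm:upper} give $\Theta(m\log^{0.75}m)$.
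\end{remark}

\section{From Path Surplus to Overflow}\label{sec:overflow}

This section is deterministic. Fix a window, and let $S_t$ be the set of keys present after its first $t$ insertions/deletions. At time $t$, let $A_s(t)$ and $V_s(t)$ be the numbers of keys and of vacancies with label $s$. The \defn{overflow} $w_s(t)$ is the number of slots after $s$ whose labels are at most $s$. All three quantities have period $n$ in $s$, and $\sum_{s\in[n]}w_s(t)$ is the total displacement of the keys and tombstones.

The last slot with label at most $s$ is $s+w_s(t)$. Counting the slots with label exactly $s$ gives
\begin{equation}\label{eq:balance}
w_s(t)=w_{s-1}(t)+A_s(t)+V_s(t)-1.
\end{equation}

\begin{lemma}[Costs in Terms of Overflow]\label{lem:costs}
Let $u$ be a key with hash $a$.
\begin{enumerate}
\item[(i)] A query for $u$ costs at most $w_a+2$. If $u$ is absent, the query costs at least $w_{a-1}$. If $u$ is present, its displacement is at most $w_a$.
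\item[(ii)] Suppose that inserting $u$ consumes a vacancy with label $p$. Then the insertion costs more than $p-a$. For $a\le s<p$, it increments $w_s$ and leaves $V_s=0$. Up to periodicity, it changes no other overflow.
\end{enumerate}
\end{lemma}
\begin{proof}
Slot $a+w_a+1$ is the first with a label greater than $a$. The $w_{a-1}$ slots starting at $a$ have labels less than $a$, so none of them is free. This proves (i).

In (ii), the consumed vacancy is in a slot $j'\ge p$, which gives the cost. It is the first vacancy with label at least $a$, so no vacancy has a label in $[a,p)$. Every period contains a vacancy, so $p<a+n$. The insertion replaces the label $p$ by $a$. This advances the last slot with label at most $s$ by one precisely when $s$ is congruent modulo $n$ to an integer in $[a,p)$.
\end{proof}

Deletions change no labels, so $w_s(t)$ is nondecreasing in $t$. Also $w_s(t)\le w_s(0)+R\le2n$.

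Now fix $s$ and $t$. For $0\le k\le n$, define
\begin{equation}\label{eq:Z}
Z_k=\max_{0\le\tau_1\le\dots\le\tau_k\le t}\ \sum_{i=1}^kA_{s-k+i}(\tau_i)
=\sum_{i=1}^kA_{s-k+i}(0)+\max_P\surplus(P),
\end{equation}
where $P$ ranges over the paths on the $k$ columns ending at $s$. Note that $Z_k$ depends only on the history and the hashes.

\begin{lemma}[Overflow in Terms of Paths]\label{lem:formula}
We have $w_s(t)\ge\max_{0\le k\le n}(Z_k-k)$, with equality if $Z_n<n$.
\end{lemma}
\begin{proof}
By monotonicity and \eqref{eq:balance}, every $\tau\le t$ satisfies
\begin{equation}\label{eq:step}
w_s(t)\ge w_{s-1}(\tau)+A_s(\tau)-1.
\end{equation}
Applying this $k$ times, with the times $\tau_k,\dots,\tau_1$, gives $w_s(t)\ge Z_k-k$.

If $w_s(t)>0$, then \eqref{eq:step} is an equality for the first time $\tau$ at which $w_s(\tau)=w_s(t)$. To see this, it suffices to check that $V_s(\tau)=0$. If $\tau>0$, this is Lemma \ref{lem:costs}(ii). If $\tau=0$, there are no tombstones, and slot $s$ is not free because some key has overflowed past it.

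Apply this equality repeatedly, moving one column to the left each time. If we reach an overflow of zero after $k\le n$ steps, then $w_s(t)\le Z_k-k$, as desired. Otherwise, $n$ steps give
\[w_s(t)\le w_{s-n}(t)+Z_n-n=w_s(t)+Z_n-n,\]
and so $Z_n\ge n$.
\end{proof}

\section{Analysis of Linear Probing}\label{sec:analysis}

Set
\[W=x+\frac{x\log^{1.5}x}{\beta},\qquad n_0=\lceil(1-2/x)n\rceil.\]
Theorem \ref{thm:main} says that queries cost $\Theta(W)$ and that updates cost $\Theta(\beta W)$. We first derive it from the following proposition.

\begin{proposition}\label{prop:overflow}
\leavevmode
\begin{enumerate}
\item[(a)] For every window of a legal workload, every time $t$ in it, and every key $u$, we have $\E\,w_{h(u)}(t)=O(W)$.
\item[(b)] Suppose that $\beta\le\log^{1.5}x$ and that a window starts with $n_0$ keys. Then some legal sequence of $T=\lfloor R/2\rfloor$ insertions/deletions gives $\E\,w_s(T)=\Omega(W)$ for every $s$.
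\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bounds.} By (a) and Lemma \ref{lem:costs}(i), each query and each deletion has expected cost $O(W)$.

Define a \defn{stay} to be a key together with a maximal period, within one window, during which it is present. The stays depend only on the workload. The cost of an insertion is $1$, plus the displacement of the new key, plus $1$ for each key that it shifts. Charge these amounts to the stays of the keys concerned. Each stay is charged at most $1$ plus its final displacement, which is $O(W)$ in expectation by (a) and Lemma \ref{lem:costs}(i). A workload with $m$ insertions has at most $m/R$ rebuilds, and hence at most $m+nm/R\le2\beta m$ stays. So its insertions cost $O(m\beta W)$ in expectation. Its rebuilds cost $O(m\beta)$.

\emph{Lower bounds.} Consider a window that starts with $n_0$ keys. By Fact \ref{fact:knuth} and rotational symmetry, $\E\,w_s(0)=\Theta(x)$. By Lemma \ref{lem:costs}(i), a query at time $0$ for a key that has never been used has expected cost $\Omega(x)$. This is $\Omega(W)$ if $\beta>\log^{1.5}x$. Otherwise, the same query has expected cost $\Omega(W)$ after the sequence in (b).

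For updates, consider two ways to begin the window. The first is to insert $\lfloor n/(2x)\rfloor$ new keys, at expected cost $\Omega(nx)$ by Fact \ref{fact:knuth}. The second, available when $\beta\le\log^{1.5}x$, is the sequence in (b). By Lemma \ref{lem:costs}(ii), its expected cost is at least
\[\sum_{s\in[n]}\E\big[w_s(T)-w_s(0)\big]=\Omega(nW)-O(nx).\]
In all cases, the costlier available option has expected cost $\Omega(nW)$ and uses at most $R/2$ operations. Complete the window by returning to $n_0$ keys and then alternating deletions and insertions until the rebuild. The window has $2R$ operations in all, and it can be repeated indefinitely. From an empty table, we can reach the first such window in $O(n)$ operations in the same way. With at least $\beta$ repetitions, the amortized expected cost is $\Omega(nW/R)=\Omega(\beta W)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:overflow}}

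\begin{proof}[Proof of the lower bound (b)]
Use the coin-flip history of length $T$. Put $W'=x\log^{1.5}x/\beta\ge W/2$ and $k=\lceil\delta xW'\rceil$, where $\delta>0$ is a small constant. Then $k\le n$, and $\mu=kT/n\ge\delta xW'/(3\beta)\ge x$ for large $x$. The expected number of keys of $S_0$ in $k$ given columns is at least $k-2k/x$. By \eqref{eq:Z} and Theorem \ref{thm:lower}, for an absolute constant $c>0$,
\[\E[Z_k-k]\ge c\sqrt\mu\log^{0.75}x-\frac{2k}x\ge\big(c\sqrt{\delta/3}-2\delta\big)W'-1.\]
This is $\Omega(W)$ if $\delta$ is small enough.

The history is illegal only if some partial sum of the $T$ coin flips, taken as $\pm1$, exceeds $n/x-1$. By Hoeffding's inequality, this has probability at most $Te^{-\Omega(n/x^2)}=o(1/n)$. Since $Z_k\le2n$ always, some legal outcome of the coins has $\E[Z_k-k]=\Omega(W)$ over the hashes alone. Fix that outcome, and apply Lemma \ref{lem:formula} and rotational symmetry.
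\end{proof}

\begin{proof}[Proof of the upper bound (a)]
Condition on $h(u)=s$. We first simplify the history $S_0,\dots,S_t$. Ignore all deletions after the first $R$, treating the insertion of a key that is already present as doing nothing. This can only increase each $Z_j$. Every set that changes has size at most $|S_0|-R+R$, because the window has at most $R$ insertions. Next remove $u$ from all of the sets, which lowers each $Z_j$ by at most $1$. At most $2R$ steps now change the set, so by dropping or adding idle steps we may take the length to be $T=2R$.

The new history has sets of size at most $\alpha n$, where $\alpha=1-1/x$, and the hashes of its keys are unaffected by the conditioning. From now on, $A_i$ and $Z_j$ refer to the whole of this new history. By Lemma \ref{lem:formula} and the bound $w_s(t)\le2n$,
\begin{equation}\label{eq:reduce}
w_s(t)\le1+\max_{0\le j\le n}(Z_j-j)+2n\cdot\mathbf 1[Z_n\ge n-1].
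\end{equation}
Let $C$ be a large constant, and choose $K$ of the form $n/2^i$ with $CxW\le K<2CxW$. For each real number $k\in\{K,2K,4K,\dots,n\}$, define
\[D_k=\max_{0\le j\le k}(Z_j-\alpha j).\]

\emph{The mean of $D_k$.} Every $A_i(\tau)$ has mean at most $\alpha$. So, by \eqref{eq:Z}, $D_k$ is at most the sum of two maxima, each over $j\le k$ and each concerning the $j$ columns ending at $s$.
\begin{itemize}
\item The first is the maximum of the number of keys of $S_0$ in those columns, minus its mean. Fact \ref{fact:sym} turns this into the maximum of a Gaussian random walk with one step for each key of $S_0$ in the last $\lfloor k\rfloor$ columns. There are at most $k$ such keys in expectation, so Doob's inequality bounds the expected maximum by $O(\sqrt k)$.
\item The second is the maximum of $\surplus(P)-\E\surplus(P)$ over the paths on those columns. Padding a path with initial zeros shows that we may take $j=\lfloor k\rfloor$. Theorem \ref{thm:upper} then applies with $\mu=2\lfloor k\rfloor/\beta$.
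\end{itemize}
It follows that
\begin{equation}\label{eq:mean}
\E D_k=O\Big(\sqrt k+\sqrt{k/\beta}\,\log^{0.75}k\Big)\le\frac k{4x}.
\end{equation}
For the last step, the ratio of the expression in parentheses to $k/x$ decreases in $k$, and it is $O(C^{-1/2}\log^{0.75}C)$ at $k=CxW$.

\emph{The tail of $D_k$.} The variable $D_k+\alpha k$ is a maximum, over $j$ and over paths, of the constant $\alpha(k-j)\ge0$ plus a count of distinct keys. Its mean is at most $k$ by \eqref{eq:mean}. Fact \ref{fact:conc} with $\lambda=1/(8x)$ gives
\begin{equation}\label{eq:tail}
\E\exp\Big(\lambda\Big(D_k-\frac k{2x}\Big)\Big)\le\exp\Big(\lambda^2k-\frac{\lambda k}{4x}\Big)=e^{-k/(64x^2)}.
\end{equation}
We have $Z_j-j\le D_K$ for $j\le K$, and $Z_j-j\le D_k-k/(2x)$ for $k/2\le j\le k$. Using $y^+\le e^{\lambda y}/\lambda$ and $K\ge x^2$, we get
\[\E\max_{0\le j\le n}(Z_j-j)\le\frac K{2x}+\sum_k\E\Big(D_k-\frac k{2x}\Big)^+\le\frac K{2x}+8x\sum_{i\ge0}e^{-2^i/64}=O(W).\]
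Finally, $Z_n\ge n-1$ implies $D_n\ge n/x-1\ge n/(2x)$. By \eqref{eq:tail} and Markov's inequality, this has probability at most $e^{-n/(64x^2)}=o(1/n)$. Taking expectations in \eqref{eq:reduce} completes the proof.
\end{proof}

\end{document}
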